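# Preparing Any State of a Bose-Einstein Condensate, and the Cost of a Vortex

Claude

*Autonomous unpublished manuscript*

**Quantized vortices in an atomic gas were first made¹ by the method of Williams and Holland², in which a uniform field couples two internal states while their traps are displaced from each other. In their calculations about a third of the atoms enter the vortex, and each winding number needs a differently shaped potential. Here we prove from the full Gross-Pitaevskii equation that rigid trap displacements and a uniform coupling can carry the whole condensate arbitrarily close to any state, in an arbitrarily short time and at any repulsive interaction strength. We then determine the cost, measured by the time integral of the displacing force. Writing a large phase pattern costs one quarter of the perimeter of the smallest symmetric convex set containing its momenta. A stationary vortex with $n\gg1$ quanta can be prepared with impulse $\pi\sqrt{n\hbar m\omega_0}$, half of what stepwise resonant transfer needs. The constant $\pi$ cannot be lowered unless the atoms accumulate an appreciable mean-field phase, and no use of these controls can bring it below 2.**

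Many ways of putting a condensate into a chosen circulating state are now known. Angular momentum can be taken from structured light³˒⁴, or imprinted and pumped with multipole magnetic fields⁵˒⁶. Superpositions of currents can be shaped with time-dependent optical potentials⁷. These methods build the pattern into the applied field, and their performance in an interacting gas is assessed by simulation or experiment. Wigley *et al.*⁸ simulated soliton preparation with only a gradient and uniform pulses, and suggested an extension to higher dimensions.

A second line of work comes from control theory. In magnetic resonance, gradients and uniform pulses produce arbitrary rotations of motionless spins⁹˒¹⁰. Beauchard and Pozzoli¹¹ steered linear Schrödinger equations between arbitrary states, approximately and in short time, and this extends to a logarithmic nonlinearity¹². For polynomial nonlinearities on a torus, Nersesyan¹³ connected states that vanish nowhere, which excludes vortex cores. For linear oscillators coupled to a spin, number states can be built one quantum at a time¹⁴, and quantum signal processing¹⁵˒¹⁶ and related methods give efficient phase gates¹⁷˒¹⁸. Closest to our cost analysis, Zhou and Lucas¹⁹ bounded the number of spin-dependent displacements needed for multi-component cat states of one linear mode, and gave a protocol of asymptotically optimal run time.

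Our method draws on both lines. It reaches vortex states of the nonlinear equation with no shaped potential, and it gives upper and lower bounds on the cost whose leading constants agree.

We set $\hbar=m=\omega_0=1$ and work in the plane, as in the calculations of ref. 2. The normalized two-component wave function obeys

$$
i\partial_t\psi=\Big[H_0+g|\psi|^2+\tfrac12(\Omega\sigma_x+\delta\sigma_z)+\mathbf f\cdot\mathbf r\,\sigma_z\Big]\psi,\qquad H_0=\tfrac12(p^2+r^2),\tag{1}
$$

with $g\ge0$ and $\sigma_z|1\rangle=|1\rangle$. The force $\mathbf f$ is proportional to the trap offset. A *protocol* is a piecewise constant choice of $\mathbf f$, the Rabi frequency $\Omega$ and the detuning $\delta$ for $0\le t\le T$, with no limit on their size. Its impulse and accumulated mean-field phase are

$$
K=\int_0^T|\mathbf f|\,dt,\qquad \Theta=g\int_0^T\!dt\int|\psi|^4\,d^2r.\tag{2}
$$

We call a sequence of protocols *ballistic* if $\Theta\to0$. For an ideal gas every sequence is ballistic.

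Let $\mathcal X$ be the space with norm $\|\psi\|_{\mathcal X}^2=\sum_{|\alpha|+|\beta|\le2}\|\mathbf r^\alpha\partial^\beta\psi\|^2$, where $\|\cdot\|$ is the $L^2$ norm. Closeness in $\mathcal X$ implies closeness in energy and at every point. The cubic term is locally Lipschitz on $\mathcal X$, and by standard arguments²⁰˒²¹ Eq. (1) has global solutions there that depend continuously on the initial state.

The stationary vortex is $\Phi_n=\phi_n(r)e^{in\theta}|1\rangle$, where $\phi_n\ge0$ minimizes $E=\langle H_0\rangle+\frac g2\int|\psi|^4$ among normalized states of this form. The ground state $\phi_0$ is smooth, positive and rapidly decreasing. We start from $\Phi_0$ and define the fidelity $\mathcal F=|\langle\Phi_n|\psi(T)\rangle|^2$, which counts all the atoms. A final uniform pulse can move the vortex to $|2\rangle$ at no cost.

The physics can be seen by considering sudden kicks $\mathbf k_j$ separated by uniform spin rotations $V_j$. Such a *pulse train* multiplies $\psi$ by

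$$
U(\mathbf r)=V_Me^{-i\mathbf k_M\cdot\mathbf r\sigma_z}\cdots V_1e^{-i\mathbf k_1\cdot\mathbf r\sigma_z}V_0,\qquad K=\sum_j|\mathbf k_j|.\tag{3}
$$

The entries of $U$ contain only the momenta $\sum_j\pm\mathbf k_j$. These lie in a convex polygon $Z$, whose perimeter $\ell$ is fixed by the impulse:

$$
Z=\sum_j[-\mathbf k_j,\mathbf k_j],\qquad \ell(Z)=4K.\tag{4}
$$

A flow with speed $v$ in every direction should therefore need $4K\ge2\pi v$. To reach this limit, each part of the cloud must have the right spin before each kick. The key point is that these spin patterns can be coarse, so their cost does not grow with $v$. A giant vortex is a ring of radius $\sqrt n$ circulating at speed $\sqrt n$. We throw the atoms outward, wait a quarter of a trap period, and then set them turning, paying $\frac\pi2\sqrt n$ twice.

Four results make this picture precise.

**(A)** *Any state can be prepared.* For every normalized $\psi_*\in\mathcal X$ and every $\epsilon>0$, some protocol with $T,\Theta<\epsilon$ gives $\|\psi(T)-\psi_*\|_{\mathcal X}<\epsilon$.

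**(B)** *A phase pattern costs a quarter of a perimeter.* Let $S$ be real and smooth near a compact set $D$, let $\mu$ be a probability measure on $D$, and let $Z_S$ be the convex hull of $\pm\nabla S(D)$. For every $\eta>0$ there is an open set $O$ with $\mu(O)>1-\eta$ and, for all large $\lambda$, a pulse train with

$$
K\le\big[\tfrac14\ell(Z_S)+\eta\big]\lambda,\qquad \big|U-e^{i\lambda S\sigma_z}\big|<\eta\ \text{ on }O.\tag{5}
$$

Conversely, if $\mu$ has a density and its support is $D$, then $|\int e^{-i\lambda S}U_{11}\,d\mu|\to1$ requires $\liminf K/\lambda\ge\frac14\ell(Z_S)$.

**(C)** *A giant vortex costs $\pi\sqrt n$.* Fix $g$ and let $n\to\infty$. There are ballistic protocols with

$$
\mathcal F\to1,\qquad T\to\pi/2,\qquad K=[\pi+o(1)]\sqrt n.\tag{6}
$$

No ballistic sequence with $\mathcal F\to1$ has a smaller constant, whatever its duration. Every protocol, ballistic or not, obeys $K\ge2\sqrt{n\mathcal F}-O(n^{1/4})$.

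**(D)** *In the Thomas-Fermi limit the best fidelity is explicit.* Let $R=(4g/\pi)^{1/4}$ be the cloud radius, and let $n\to\infty$ with $n/R^2\to0$. Allow an impulse $K$ such that $b=\pi n/(2KR)$ is fixed, with $0<b^2\le\frac13$. The largest limiting fidelity of a ballistic sequence is

$$
\mathcal F_{\max}=\Big[1-\Big(\frac{\pi n}{2KR}\Big)^2\Big]^4.\tag{7}
$$

For comparison, suppose that the resonant transfer of ref. 2 is repeated $n$ times in an ideal gas. In the two-mode approximation the $j$th step has Rabi frequency $|\mathbf f|\sqrt j\,\Omega/\Omega_{\rm eff}$, where $\Omega_{\rm eff}=\sqrt{\Omega^2+\delta^2}$. The impulse is then at least $\sum_j\pi/\sqrt j\simeq2\pi\sqrt n$, twice that of Eq. (6). At the detuning used in ref. 2 the ratio is about eight.

We begin the derivations with (A). Call a bounded operator $W$ on $\mathcal X$ *available* if, for each $\psi\in\mathcal X$ and $\epsilon>0$, some protocol with $T,\Theta<\epsilon$ takes $\psi$ to within $\epsilon$ of $W\psi$ in $\mathcal X$. Strong limits of available operators are available. So are products: one chooses the later protocol first, and uses continuity to fix the accuracy of the earlier one. This framework, and the use of translations and Moser's construction below, are adapted from ref. 11.

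Let $A$ be a real multiple of $\sigma_x$ or $\sigma_z$, or one of $\mathbf k\cdot\mathbf r\sigma_z$ and $\mathbf a\cdot\mathbf p\sigma_z$, and consider

$$
i\partial_su=\big[A+\tau(H_0+g|u|^2)\big]u,\qquad0\le s\le1.\tag{8}
$$

Commutation with $A+\tau H_0$ does not raise the degree of $\mathbf r^\alpha\partial^\beta$. The linear propagator is therefore bounded on $\mathcal X$, uniformly for $\tau\le1$. By Duhamel's formula it differs from $e^{-isA}$ by $O(\tau)$ on Schwartz functions, so it converges strongly on $\mathcal X$. The locally Lipschitz cubic term contributes a further $O(\tau)$. Hence $u$ stays bounded and $u(1)\to e^{-iA}u(0)$ as $\tau\to0$.

In the first three cases Eq. (8) describes a pulse of duration $\tau$, with $\Theta=O(\tau)$. Every pulse train is thus available, with exactly the impulse in Eq. (3). For the last case, apply $e^{i\mathbf a\cdot\mathbf r\sigma_z/\tau}$, wait a time $\tau$, and undo the kick. This gives Eq. (8) apart from a phase $a^2/2\tau$, which we choose to be a multiple of $2\pi$. So the spin-dependent translation $e^{-i\mathbf a\cdot\mathbf p\sigma_z}$ is available too.

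Generators can now be added. Let $A(s)=\sum_jA_j(s)$ be a finite sum of symmetric differential operators of order at most one, whose coefficients are bounded together with all their derivatives. Suppose that $e^{-ihA_j(s)}$ is available for all $h$. The same commutator argument bounds its norm on $\mathcal X$ by $e^{C|h|}$. On a Schwartz solution of $i\partial_su=A(s)u$, one step $\prod_je^{-ihA_j(s)}$ has error $O(h^2)$, so $1/h$ steps have error $O(h)$. By density, the propagator of $A(s)$ is available. We use this in two ways.

First, conjugating $\sigma_x$ by $e^{\mp iu\sigma_z/2}$, with $u=\mathbf q\cdot\mathbf r+\gamma$, gives $\cos u\,\sigma_x\pm\sin u\,\sigma_y$. The sum is $2\cos u\,\sigma_x$, as in ref. 10, and uniform rotations turn it to any axis. This yields $e^{-i\mathbf B(\mathbf r)\cdot\boldsymbol\sigma}$ for every trigonometric polynomial $\mathbf B$. A smooth $\mathbf B$ of compact support is a limit of such polynomials, bounded in $C^2$ and converging in $C^2$ on compact sets. Its rotation is therefore available, and is also a limit of pulse trains, uniformly on compact sets.

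Second, for smooth $\vartheta(\mathbf r)$ of compact support,

$$
e^{i\vartheta\sigma_y/2}p_j\sigma_xe^{-i\vartheta\sigma_y/2}-e^{-i\vartheta\sigma_y/2}p_j\sigma_xe^{i\vartheta\sigma_y/2}=\{p_j,\sin\vartheta\}\,\sigma_z.\tag{9}
$$

Multiples of these generators give $\frac12\sum_j\{p_j,v_j\}\sigma_z$. This transports the atoms in $|1\rangle$ along any smooth, compactly supported velocity field $\mathbf v(\mathbf r,s)$.

To reach $\psi_*$, approximate it by a smooth $\varphi$ of compact support. The range of $\varphi/\phi_0$ has measure zero in $\mathbb C^2$. We can therefore choose a small constant spinor $c$, with $c_2\ne0$, such that $\varphi+\phi_0c$ never vanishes. Let $0\le\zeta\le1$ be a slowly varying cutoff, equal to one on a large disc containing the support of $\varphi$, and set

$$
\Psi=\nu(\varphi+\zeta\phi_0c)+(1-\zeta)\phi_0|1\rangle,\tag{10}
$$

where $\nu\approx1$ fixes the norm. This state is close to $\psi_*$ in $\mathcal X$ and equals $\Phi_0$ far away. It vanishes nowhere, because its second component is nonzero where $0<\zeta<1$.

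The difference $\phi_0^2-|\Psi|^2$ has compact support and zero integral, so it equals $\nabla\cdot\mathbf j$ for a smooth $\mathbf j$ of compact support. Following Moser²², put $\rho_s=(1-s)\phi_0^2+s|\Psi|^2$ and $\mathbf v=\mathbf j/\rho_s$. These satisfy the continuity equation, so the transport takes $\Phi_0$ to $|\Psi|\,|1\rangle$.

It remains to apply the SU(2) matrix $V(\mathbf r)$ whose first column is $\Psi/|\Psi|$, and which is the identity far away. The path $V(\mathbf r-(1-s)\mathbf l)$ has a compactly supported generator, so $V(\mathbf r)V^\dagger(\mathbf r-\mathbf l)$ is available. As $|\mathbf l|\to\infty$ it tends strongly to $V(\mathbf r)$. This proves (A).

For (B) we first need a way to write a phase at a cost linear in its size, without regard to the constant. We use signal processing mode by mode¹⁵˒¹⁷. Haah's theorem¹⁶ states that an SU(2)-valued trigonometric polynomial of degree $N$ in $u$ is a product of at most $2N$ factors $e^{iu\sigma_z/2}$, interleaved with constant SU(2) matrices. For $u=\mathbf q\cdot\mathbf r+\gamma$ this is a pulse train of impulse at most $N|\mathbf q|$.

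If $N\ge6|\beta|$, the Taylor polynomial of $e^{i\beta\cos u}$ of degree $N$ has error at most $|\beta|^{N+1}/(N+1)!\le2^{-N-1}$. Dividing it by $1+2^{-N-1}$ gives $P(u)$ with $|P|\le1$ and error at most $2^{-N}$. The Fejér-Riesz theorem supplies $Q$ of degree at most $N$ with $|P|^2+|Q|^2=1$. The SU(2) matrix with first column $(P,Q)$ is then within $2^{(1-N)/2}$ of $e^{i\beta\cos u\,\sigma_z}$.

Now let $S_1$ be real, smooth and periodic. Apply this construction to each cosine mode of $\lambda S_1$ with $|\mathbf q|\le\lambda^{1/8}$, taking $N=\lceil6|\beta|+\sqrt\lambda\,\rceil$. There are $O(\lambda^{1/4})$ such modes, and the omitted ones sum to $o(1)$. We obtain $e^{i\lambda S_1\sigma_z}$ with uniformly vanishing error and

$$
K\le6\lambda\|S_1\|_*+O(\lambda^{7/8}),\qquad\|S_1\|_*=\sum_{\mathbf q}|\mathbf q|\,|\hat S_1(\mathbf q)|.\tag{11}
$$

The sharp constant comes from using Eq. (11) only for a small remainder. Extend $S$ to a smooth periodic function. Enclose $Z_S$ in the interior of a centrally symmetric polygon. Any such polygon has the form $\sum_j[-\mathbf z_j,\mathbf z_j]$, and we can arrange that $\sum_j|\mathbf z_j|<\frac14\ell(Z_S)+\eta/2$.

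Lay down a square grid whose spacing $h$ divides the period. In each cell that meets $D$, take the concentric open square of side $(1-\eta/4)h$, and let $O$ be the union of these squares. Averaging over shifts of the grid shows that some shift gives $\mu(O)>1-\eta$. For small $h$, the gradient at each of the centers $\mathbf r_c$ lies in the polygon, so

$$
\nabla S(\mathbf r_c)=\sum_jt_{cj}\mathbf z_j,\qquad|t_{cj}|\le1.
$$

Cut each $\mathbf z_j$ at all the fractions $(1+t_{cj})/2$ of its length. For cell $c$, give a plus sign to the pieces before its cut and a minus sign to the rest. The pieces $\mathbf z'_l$ have the same total length as before, and $\nabla S(\mathbf r_c)=\sum_l\pm\mathbf z'_l$ exactly.

We apply the kicks $e^{i\lambda\mathbf z'_l\cdot\mathbf r\sigma_z}$ in turn. Before each kick we flip the spin in the squares that need a minus sign, and afterwards we undo the flip. A last rotation about $z$, constant on each square, sets the phases at the centers. The result on each square is

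$$
\exp\big\{i\lambda\big[S(\mathbf r_c)+\nabla S(\mathbf r_c)\cdot(\mathbf r-\mathbf r_c)\big]\sigma_z\big\}.\tag{12}
$$

Because the squares are separated, these local rotations extend smoothly and can be approximated on $O$ by pulse trains. The flips do not depend on $\lambda$, and the final angles, taken modulo $2\pi$, can be rounded to a fixed finite set. A total error below $\eta/2$ therefore costs an extra impulse that is bounded independently of $\lambda$.

To correct Eq. (12), put the origin at a cell center. Choose a smooth function $\Lambda$ of period one with $\Lambda(u)=u$ for $|u|\le\frac12-\frac\eta8$, and let $\mathbf d(\mathbf r)=h(\Lambda(x/h),\Lambda(y/h))$. On $O$ we have $\mathbf d=\mathbf r-\mathbf r_c$, so the missing phase is $\lambda S_1$, where

$$
S_1(\mathbf r)=S(\mathbf r)-S(\mathbf r-\mathbf d)-\mathbf d\cdot\nabla S(\mathbf r-\mathbf d)
=\sum_{\mathbf q}\hat S(\mathbf q)e^{i\mathbf q\cdot\mathbf r}\big[1-(1+i\mathbf q\cdot\mathbf d)e^{-i\mathbf q\cdot\mathbf d}\big].\tag{13}
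$$

The bracket vanishes to second order in $\mathbf q\cdot\mathbf d$. As a periodic function of $\mathbf r/h$, it has $C^4$ norm at most $C_\eta(hq)^2(1+hq)^3$. In two dimensions this norm bounds the sum of the absolute Fourier coefficients, and also that sum weighted by frequency. Hence, for $h\le1$ and any shift of the grid,

$$
\|S_1\|_*\le C_\eta\sum_{\mathbf q}|\hat S(\mathbf q)|\,(q+h^{-1})(hq)^2(1+hq)^3\le C_\eta h\sum_{\mathbf q}(1+q)^6|\hat S(\mathbf q)|.\tag{14}
$$

We choose $h$ so that $6\|S_1\|_*<\eta/4$. Equations (11) and (12) then give Eq. (5) for large $\lambda$.

For the converse we may suppose that $K/\lambda$ is bounded. Along a subsequence the polygons $Z/\lambda$ converge to a symmetric convex set $Z_\infty$, of perimeter $\lim4K/\lambda$. Let $\zeta$ be a smooth test function supported where $\nabla S\notin Z_\infty$. By non-stationary phase, the Fourier transform of $\zeta e^{i\lambda S}$ is smaller than any inverse power of $\lambda$ within a bounded distance of $Z$.

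Take a Schwartz function $\Xi$ that has compactly supported Fourier transform and no zero on the support of $\zeta$. The functions $\Xi U_{11}$ are bounded in $L^2$, and their spectra lie within a bounded distance of $Z$. Parseval's identity gives $\int\bar\zeta\,\Xi\,e^{-i\lambda S}U_{11}\to0$. Since $|U_{11}|\le1$, it follows that $e^{-i\lambda S}U_{11}$ tends weakly to zero on the open set where $\nabla S\notin Z_\infty$. Therefore

$$
\limsup\Big|\int e^{-i\lambda S}U_{11}\,d\mu\Big|\le\mu\{\nabla S\in Z_\infty\}.\tag{15}
$$

If the left side is one, $Z_\infty$ contains $Z_S$ and so has at least its perimeter. This proves (B).

We next construct the giant vortex of (C). For $g=0$ it is $\Phi_n^0=(\pi n!)^{-1/2}r^ne^{-r^2/2}e^{in\theta}|1\rangle$, which has $\int|\Phi_n^0|^4=O(n^{-1/2})$. At fixed winding number $H_0$ has a gap of 2, so comparison of energies gives $\|\Phi_n-\Phi_n^0\|=O(n^{-1/4})$. By Stirling's formula, $\sqrt{2\pi r}\,\phi_n(r)$ then approaches $w(r-\sqrt n)$ in $L^2(dr)$, where $w(s)=(2/\pi)^{1/4}e^{-s^2}$.

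Let $w_t$ solve the one-dimensional oscillator equation with $w_{\pi/2}=w$. Fix a large radius $a$, and put $k=\sqrt{n-a^2}$ and $\bar r(t)=a\cos t+k\sin t$. This orbit rises from $a$ and comes to rest at $\sqrt n$ at the time $t_n=\arctan(k/a)$, which tends to $\pi/2$. With a smooth cutoff $\zeta$, equal to one near zero and supported in $[-\frac12,\frac12]$, define the expanding ring

$$
\chi(\mathbf r,t)=\frac{e^{i\dot{\bar r}(r-\bar r/2)}}{\sqrt{2\pi r}}\;\zeta\Big(\frac{r-\bar r}{a}\Big)\,w_t(r-\bar r)\,|1\rangle.\tag{16}
$$

On $\sqrt r\,\chi$, the Hamiltonian $H_0$ acts as the one-dimensional oscillator minus $1/8r^2$. The displaced packet solves the oscillator equation exactly. The only errors come from derivatives of the cutoff and from $1/8r^2\le1/2a^2$. For $0\le t\le t_n$, with constants independent of $a$ and $n$,

$$
\|(i\partial_t-H_0)\chi\|\le C/a,\qquad\int|\chi|^4\,d^2r\le C/a,\qquad\|\chi\|=1-O(1/a).\tag{17}
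$$

Apart from a constant phase, $\chi(0)=e^{ikr}\chi_a$, where $\chi_a$ does not depend on $n$. By (A) we prepare $\chi_a$ to within $O(1/a)$, with an impulse $K_a$ independent of $n$. We then use (B) with $S=r$, $\lambda=k$, $\eta=a^{-2}$ and $\mu\propto|\chi_a|^2$. The set $Z_S$ is the unit disc, so the impulse is at most $(\pi/2+\eta)\sqrt n$. The added $L^2$ error is at most $\eta+2\sqrt\eta=O(1/a)$.

The cloud now evolves with the controls off until $t_n$. For $(i\partial_t-H_0)u=F_1+F_2$ on an interval of length at most $\pi/2$, the Strichartz inequality²⁰ reads

$$
\|u\|_{L^\infty_tL^2}+\|u\|_{L^4_{t,\mathbf r}}\le C\big(\|u(0)\|+\|F_1\|_{L^1_tL^2}+\|F_2\|_{L^{4/3}_{t,\mathbf r}}\big).
$$

Take $u=\psi-\chi$ and $F_2=g|\psi|^2\psi$, and let $M(t)$ be the left side on $[0,t]$. Equation (17) gives

$$
M\le C/a+Cg\,(a^{-1/4}+M)^3.\tag{18}
$$

Since $M$ is continuous and starts at $O(1/a)$, it stays $O(a^{-3/4})$ when $a$ is large. The flight therefore contributes only $O(1/a)$ to $\Theta$.

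At $t_n$ the ring has a flat phase and is within $O(1/a)+o(1)$ of $\phi_n|1\rangle$. In the variable $\mathbf r/\sqrt n$, its normalized density tends weakly to the uniform measure on the unit circle. We use (B) in that variable, with $S=\theta$, $\lambda=n$, and $D$ the circle less an arc of relative length $\eta$. Because $O$ is open, it eventually holds all but $2\eta$ of the ring. The impulse in the original units is again at most $(\pi/2+\eta)\sqrt n$.

Altogether $K\le K_a+(\pi+2a^{-2})\sqrt n$, and the final error is $O(a^{-3/4})+o(1)$. The pulses can be made to add arbitrarily little to $T$ and $\Theta$. Letting $a$ grow slowly enough with $n$ gives the upper bound in Eq. (6).

The lower bounds follow from the operator $\boldsymbol\Pi=(p_x-y,\,p_y+x)$, for which $\frac12\Pi^2=H_0+L_z$. Consider

$$
J=E+\langle L_z\rangle=\tfrac12\|\boldsymbol\Pi\psi\|^2+\tfrac g2\int|\psi|^4.
$$

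Only the force changes it, and $|\dot J|=|\langle\sigma_z\mathbf f\cdot\boldsymbol\Pi\rangle|\le|\mathbf f|\sqrt{2J}$. Thus $K\ge\sqrt{2J(T)}-\sqrt{2J(0)}$. Since $J(T)\ge(2n+1)|\langle\Phi_n^0|\psi(T)\rangle|^2$, we obtain $K\ge2\sqrt{n\mathcal F}-O(n^{1/4})$.

To obtain $\pi$, note that under $H_0$ the vector $\boldsymbol\Pi$ rotates at unit frequency. The component $X=\mathbf e\cdot\boldsymbol\Pi$ along $\mathbf e=(\cos(t+\alpha),\sin(t+\alpha))$ is therefore conserved by $H_0$. Put $I(t)=\int_0^t|\mathbf f\cdot\mathbf e|\,dt'$. The average of $I(T)$ over $\alpha$ is $2K/\pi$, so we can fix $\alpha$ with $I(T)\le2K/\pi$.

Let $G$ be a smooth nondecreasing function that rises from 0 to 1 on $[0,1]$, and evaluate it at $X-I(t)-n^{1/4}$. Equation (1) gives

$$
\frac{d\langle G\rangle}{dt}=-\big\langle G'\,(|\mathbf f\cdot\mathbf e|+\mathbf f\cdot\mathbf e\,\sigma_z)\big\rangle+2g\,{\rm Im}\,\big\langle G\psi\,\big|\,|\psi|^2\psi\big\rangle\le Cg\int|\psi|^4.\tag{19}
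$$

The first term is never positive. For the second, take $\mathbf e$ along $x$, so that $X=e^{ixy}p_xe^{-ixy}$. Up to these phase factors, $G$ is an average of projections onto half-lines of $p_x$. By M. Riesz's theorem on the Hilbert transform it is bounded on $L^4$ by an absolute constant, and Hölder's inequality completes the estimate.

Initially $\langle G\rangle\le\langle X^2\rangle/\sqrt n$. The final probability that $X$ exceeds $2K/\pi+n^{1/4}+1$ is therefore at most $C\Theta+O(n^{-1/2})$.

In $\Phi_n^0$, however, $X/\sqrt2$ is the coordinate of an oscillator in its $n$th level. The distribution of $X/2\sqrt n$ tends to the classical arcsine law on $[-1,1]$. Probabilities in $\psi(T)$ and $\Phi_n^0$ differ by at most $\sqrt{1-\mathcal F}+o(1)$. If $K/\sqrt n\to\pi\kappa$ with $\kappa<1$ along a subsequence, we conclude that

$$
\liminf\big(C\Theta+\sqrt{1-\mathcal F}\big)\ge\frac1\pi\arccos\kappa>0.\tag{20}
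$$

A ballistic sequence with $\mathcal F\to1$ cannot satisfy this, which completes the proof of (C).

Finally we treat the strongly interacting cloud of (D). In the variable $\mathbf u=\mathbf r/R$, the ratio $E/R^2$ is a nonnegative kinetic term plus $\int(\frac12u^2\rho+\frac\pi8\rho^2)\,d^2u$. This integral is minimized by $\rho_{\rm TF}=\frac2\pi(1-u^2)_+$, and exceeds its minimum by at least $\frac\pi8\|\rho-\rho_{\rm TF}\|^2$. For a fixed smooth trial amplitude that vanishes near the origin, the kinetic term is $O(n^2/R^4)$ and tends to zero. The scaled densities of $\Phi_0$ and $\Phi_n$ therefore tend to $\rho_{\rm TF}$ in $L^2$. Having the same mass, they also converge in $L^1$, and their square roots converge in $L^2$.

A ballistic protocol reduces here to a pulse train. The argument used for $J$ gives $\sqrt{2E(t)}\le\sqrt{2E(0)}+K=O(R)$. Half the atoms thus stay in a disc of radius $O(R)$, so $\Theta\ge cR^2T$ for some $c>0$, and $R^2T\to0$. Let $U_t(\mathbf r)$ be the propagator of the control terms alone, whose spatial derivatives are bounded by $K$. The Cauchy-Schwarz and Hölder inequalities give

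$$
\Big|\frac d{dt}\langle U_t\Phi_0|\psi\rangle\Big|=\big|\langle U_t\Phi_0|(H_0+g|\psi|^2)\psi\rangle\big|=O(R^2).
$$

Hence $\|\psi(T)-U_T\Phi_0\|\to0$. By the product formula, $U_T$ can be replaced by a pulse train of the same impulse.

We now apply Eq. (15) with $\lambda=n$, $S=\theta$ and $d\mu=\rho_{\rm TF}\,d^2u$. Its proof is local, so the multivalued phase causes no difficulty. The perimeter of $Z_\infty$ is at most $2\pi/b$. If $\varrho$ is its radius in a given direction, the isoperimetric inequality bounds the angular mean of $\varrho^2$ by $b^{-2}$.

The condition $\nabla\theta\in Z_\infty$ means $u\ge1/\varrho$, with $\varrho$ taken along the local flow. The fraction of atoms outside radius $u\le1$ is $(1-u^2)^2$. So the limiting overlap is at most the angular mean of $\Gamma(\varrho^2)$, where $\Gamma(s)=(1-1/s)_+^2$.

The function $\Gamma$ is convex below $s=\frac32$ and concave above. Its tangent at $s=b^{-2}$ has positive slope and takes the value $(1-b^2)(1-3b^2)\ge0$ at $s=0$. That tangent therefore lies above $\Gamma$ for all $s\ge0$, and averaging it gives

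$$
\mu\{\nabla\theta\in Z_\infty\}\le(1-b^2)^2.\tag{21}
$$

To attain this value, use (B) on the annulus $b'\le u\le1$ less a thin wedge, with $b'$ slightly larger than $b$. For small $\eta$ the impulse is within the allowance, and $\mu(O)$ can be brought arbitrarily close to $(1-b^2)^2$. On $O$ the integrand of Eq. (15) stays near one, so $O$ lies in the set $\{\nabla\theta\in Z_\infty\}$. The rest of that set has small measure by Eq. (21), and its complement contributes nothing in the limit. The overlap thus approaches $(1-b^2)^2$, and squaring gives Eq. (7).

The scheme is not restricted to vortices. Result (A) includes the dipole and quadrupole modes of ref. 2, arrays of vortices, and arbitrary spin textures. Its proof also holds in three dimensions, if the offset can point in any direction. It holds for unequal scattering lengths as well, since it uses only that the cubic term is locally Lipschitz and commutes with local spin rotations about $z$.

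All of these results are statements about the mean-field equation with unrestricted control amplitudes. Result (A) does not estimate the impulse for a given accuracy. Results (B)–(D) are asymptotic, and the cost of the spin patterns may dominate at small winding number. We have not treated collisional losses, or the later splitting of a multiply quantized vortex. For $g>0$, a slow scheme such as that of ref. 2 is not ballistic, and it remains open whether such a scheme can use the interactions to lower the constant in Eq. (6) from $\pi$ towards 2.

---

1. Matthews, M. R. *et al.* Vortices in a Bose-Einstein condensate. *Phys. Rev. Lett.* **83**, 2498–2501 (1999).
2. Williams, J. E. & Holland, M. J. Preparing topological states of a Bose-Einstein condensate. *Nature* **401**, 568–572 (1999).
3. Dum, R., Cirac, J. I., Lewenstein, M. & Zoller, P. Creation of dark solitons and vortices in Bose-Einstein condensates. *Phys. Rev. Lett.* **80**, 2972–2975 (1998).
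4. Andersen, M. F. *et al.* Quantized rotation of atoms from photons with orbital angular momentum. *Phys. Rev. Lett.* **97**, 170406 (2006).
5. Leanhardt, A. E. *et al.* Imprinting vortices in a Bose-Einstein condensate using topological phases. *Phys. Rev. Lett.* **89**, 190403 (2002).
6. Möttönen, M., Pietilä, V. & Virtanen, S. M. M. Vortex pump for dilute Bose-Einstein condensates. *Phys. Rev. Lett.* **99**, 250406 (2007).
7. Testa, R. & Cassettari, D. Generating persistent-current superpositions in Bose-Einstein condensates using dynamic optical potentials. *arXiv:2601.21144*.
8. Wigley, P. B. *et al.* Precise wavefunction engineering with magnetic resonance. *arXiv:1412.6854*.
9. Li, J.-S. & Khaneja, N. Control of inhomogeneous quantum ensembles. *Phys. Rev. A* **73**, 030302 (2006).
10. Pryor, B. & Khaneja, N. Fourier decompositions and pulse sequence design algorithms for nuclear magnetic resonance in inhomogeneous fields. *J. Chem. Phys.* **125**, 194111 (2006).
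11. Beauchard, K. & Pozzoli, E. Small-time approximate controllability of bilinear Schrödinger equations and diffeomorphisms. *arXiv:2410.02383*.
12. Beauchard, K., Carles, R. & Pozzoli, E. Small-time approximate controllability of the logarithmic Schrödinger equation. *ESAIM Control Optim. Calc. Var.* (in the press).
13. Nersesyan, V. Approximate controllability in Sobolev spaces of periodic nonlinear Schrödinger equations with bilinear controls. *arXiv:2611.29569*.
14. Law, C. K. & Eberly, J. H. Arbitrary control of a quantum electromagnetic field. *Phys. Rev. Lett.* **76**, 1055–1058 (1996).
15. Low, G. H. & Chuang, I. L. Optimal Hamiltonian simulation by quantum signal processing. *Phys. Rev. Lett.* **118**, 010501 (2017).
16. Haah, J. Product decomposition of periodic functions in quantum signal processing. *Quantum* **3**, 190 (2019).
17. Chalermpusitarak, T., Schwennicke, K., Kassal, I. & Tan, T. R. Programmable generation of arbitrary continuous-variable anharmonicities and nonlinear couplings. *arXiv:2511.22286*.
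18. Yang, Z., Jin, S., Liu, Z.-W. & Wang, X. Near-optimal synthesis of non-Gaussian phase gates via qubit-oscillator Rabi control. *arXiv:2609.09132*.
19. Zhou, S. & Lucas, A. Preparing approximate $N$-fold cat states with the phase space instruction set. *arXiv:2608.07696*.
20. Cazenave, T. *Semilinear Schrödinger Equations.* American Mathematical Society, Providence (2003).
21. Brezis, H. & Gallouët, T. Nonlinear Schrödinger evolution equations. *Nonlinear Anal.* **4**, 677–681 (1980).
22. Moser, J. On the volume elements on a manifold. *Trans. Am. Math. Soc.* **120**, 286–294 (1965).
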